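\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1in,top=1in,right=1in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Ramsey Numbers for Series-Parallel Graphs \\ versus \\ Graphs of Given Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ramsey number of a fixed graph against an arbitrary graph with $m$ edges. Let $R(G,m)$ be the largest value of $R(G,H)$ over all graphs $H$ with $m$ edges and no isolated vertices. Erd\H{o}s, Faudree, Rousseau and Schelp asked in 1993 whether $R(G,m)=O(m)$ whenever every subgraph of $G$ with $k\ge 2$ vertices has at most $2k-3$ edges. We answer their question for all graphs $G$ with no $K_4$-minor, and for these graphs we determine the asymptotics:
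\[ R(G,m)=(2+o(1))m. \]
The same formula holds for every subdivision of a graph with Tur\'an number $O(n^{3/2})$. This is an asymptotic extension of the theorem $R(K_3,m)=2m+1$ of Sidorenko and of Goddard and Kleitman.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs, where $G$ has at least one edge. The Ramsey number $R(G,H)$ is the least $N$ such that the complement of every $N$-vertex $G$-free graph contains $H$. We write $R(G,m)$ for the maximum of $R(G,H)$ over all graphs $H$ with $m$ edges and no isolated vertices. Taking $H$ to be a matching shows
\begin{equation}\label{lower}
R(G,m)\ge 2m.
\end{equation}
The graph $G$ is {\em Ramsey size-linear} if $R(G,m)=O(m)$.

\medskip

Few graphs $G$ are known for which $R(G,m)$ can be determined asymptotically. Confirming a conjecture of Harary, Sidorenko~\cite{Si} and Goddard and Kleitman~\cite{GK} proved $R(K_3,m)=2m+1$. Recently Cambie, Freschi, Morawski, Petrova and Pokrovskiy~\cite{CFMPP} completed the proof that
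\[ R(C_k,m)\le 2m+\left\lfloor \frac{k-1}{2}\right\rfloor \]
for every $k$ and all large $m$. For an arbitrary graph $G$ with $t$ edges, Dragani\'c and Sudakov~\cite{DS} proved $R(G,m)\le (2m)^{13\sqrt t}$.

Ramsey size-linear graphs were introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. They showed that the following three families are Ramsey size-linear: connected graphs with $k$ vertices and at most $k+1$ edges, graphs obtained by joining a new vertex to all vertices of a tree, and graphs with Tur\'an number $O(n^{3/2})$. They also showed that a graph with $k\ge 4$ vertices and at least $2k-2$ edges is not Ramsey size-linear, and they asked whether this is the only obstruction:

\begin{question}\label{mainq}
Suppose that every subgraph of $G$ with $k\ge 2$ vertices has at most $2k-3$ edges. Is $G$ Ramsey size-linear?
\end{question}

Balister, Schelp and Simonovits~\cite{BSS} gave a positive answer when every cycle of $G$ contains four consecutive vertices of degree two. Brada\v{c}, Gishboliner and Sudakov~\cite{BGS} did so for the subdivisions of $K_4$ with at least six vertices. Wigderson~\cite{W} showed that there are infinitely many minimal graphs which are not Ramsey size-linear.

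A basic class satisfying the hypothesis of Question~\ref{mainq} is the class of {\em series-parallel graphs}. These are the graphs with no $K_4$-minor, or equivalently the graphs of treewidth at most two. They include all outerplanar graphs, and the edge-maximal ones have exactly $2k-3$ edges on $k$ vertices. For series-parallel $G$, the bound $R(G,K_n)=O(n^2)$ is proved in~\cite{BGS}. We settle Question~\ref{mainq} for this class, and we show that the trivial bound (\ref{lower}) is asymptotically the truth:

\begin{thm}\label{thm:sp}
Let $G$ be a graph with no $K_4$-minor. Then as $m\rightarrow\infty$,
\[ R(G,m)=(2+o(1))m. \]
\end{thm}

Since $K_4$ is not Ramsey size-linear, a minor-closed class therefore consists of Ramsey size-linear graphs if and only if it does not contain $K_4$. Similarly, a chordal graph is Ramsey size-linear if and only if it is $K_4$-free.

A {\em triangular extension} of a graph $G_0$ is a graph obtained from $G_0$ by applying the following operation any number of times: choose an edge of the current graph, and add a new vertex adjacent to both of its ends. We prove the following generalization of Theorem~\ref{thm:sp}.

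\begin{thm}\label{thm:ext}
Let $G_0$ be a graph with at least one edge such that $\ex(n,G_0)=O(n^{3/2})$, and let $G$ be a subgraph of a triangular extension of $G_0$. Then $R(G,m)=(2+o(1))m$.
\end{thm}

Theorem~\ref{thm:ext} covers all three families of~\cite{EFRS} listed above, with the best possible constant. It also covers every subdivision of $G_0$, regardless of the parities of the paths. Bipartite graphs with maximum degree two on one side have Tur\'an number $O(n^{3/2})$~\cite{AKS,F}. Hence the theorem applies to any graph obtained from an arbitrary graph by subdividing each edge at least once.

\medskip

Both theorems follow from a criterion which involves only counting triangles. Say that $G$ is {\em triangle-sparse} if there is a constant $C$ with the following property. Every $n$-vertex $G$-free graph $F$ has a subgraph $F_0$ with at most $Cn^{3/2}$ edges such that at most $C(e(F)+n^{3/2})$ triangles of $F$ are not contained in $F_0$. For instance, $G$ is triangle-sparse if $n$-vertex $G$-free graphs have $O(n^{3/2})$ triangles.

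\begin{thm}\label{thm:ts}
If $G$ is triangle-sparse, then $R(G,m)=(2+o(1))m$.
\end{thm}

Theorems~\ref{thm:sp} and~\ref{thm:ext} are deduced from Theorem~\ref{thm:ts} in Section~\ref{section:ext}. Section~\ref{section:sparse} contains the main structural lemma, and Theorem~\ref{thm:ts} is proved in Section~\ref{section:ts}. We do not settle Question~\ref{mainq} for all graphs. For series-parallel graphs, we expect that the error term is bounded, as it is for cycles:

\begin{conjecture}\label{conj}
If $G$ has no $K_4$-minor, then $R(G,m)=2m+O(1)$.
\end{conjecture}

\medskip

{\bf Notation and terminology.} For a graph $F$, we write $v(F)$ and $e(F)$ for its numbers of vertices and edges, and $F[U]$ for the subgraph induced by $U\subseteq V(F)$. The Tur\'an number $\ex(n,G)$ is the largest number of edges in an $n$-vertex $G$-free graph. When a host graph $F$ is given, a pair of distinct vertices is {\em red} if it is an edge of $F$, and {\em blue} otherwise. A {\em blue copy} of $H$ is a copy of $H$ in the complement of $F$. Implicit constants may depend on $G$ and on the fixed parameters $\eps$ and $\eta$.

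\section{Proof of Theorems~\ref{thm:sp} and~\ref{thm:ext}}\label{section:ext}

The following lemma rests on the standard procedure of deleting edges which lie in few triangles.

\begin{lem}\label{peel}
Let $G_0$ and $G$ be as in Theorem~\ref{thm:ext}. Then $G$ is triangle-sparse.
\end{lem}

\begin{proof}
Let $G'$ be a triangular extension of $G_0$ containing $G$, let $k=v(G')$, and let $F$ be an $n$-vertex $G$-free graph. As long as some edge lies in fewer than $k$ triangles of the current graph, delete that edge. Let $F_0$ be the graph which remains. Each deletion destroys fewer than $k$ triangles, so at most $k\,e(F)$ triangles of $F$ are not contained in $F_0$.

The ends of every edge of $F_0$ have at least $k$ common neighbors in $F_0$. A copy of $G_0$ in $F_0$ could therefore be extended, one vertex at a time, to a copy of $G'$ in $F_0$. So $F_0$ is $G_0$-free, and $e(F_0)\le \ex(n,G_0)=O(n^{3/2})$.
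\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sp} and~\ref{thm:ext}]
Theorem~\ref{thm:ext} follows from Lemma~\ref{peel} and Theorem~\ref{thm:ts}. Every graph with no $K_4$-minor is a subgraph of a triangular extension of $K_2$, see~\cite[Section 7.3]{D}. Since $\ex(n,K_2)=0$, Theorem~\ref{thm:sp} is the case $G_0=K_2$.
\end{proof}

\section{Degrees, triangles and sparse sets}\label{section:sparse}

A triangle-free graph has an independent set whose size is the maximum degree, and this fact is central to the proofs in~\cite{GK,Si}. In this section we find a substitute for it. We first note that for embedding a graph with few edges, a sparse set serves nearly as well as an independent set.

\begin{lem}\label{greedy}
Let $F$ have maximum degree at most $D$, and suppose $v(H)+D\sqrt{2e(H)}\le v(F)$. Then there is a blue copy of $H$.
\end{lem}

\begin{proof}
Embed the vertices of $H$ in non-increasing order of degree. The $i$th vertex has at most $\min\{i-1,2e(H)/i\}\le\sqrt{2e(H)}$ earlier neighbors. At most $i-1+D\sqrt{2e(H)}<v(F)$ vertices of $F$ are already used or form a red pair with the image of an earlier neighbor. So the $i$th vertex can be embedded.
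\end{proof}

We also need the following theorem of Shearer~\cite{She}.

\begin{lem}\label{shearer}
For each $k\ge4$ there is $c_k>0$ such that for $d$ large enough, every $n$-vertex $K_k$-free graph of maximum degree at most $d$ has an independent set of size at least
\[ \frac{c_k\,n\log d}{d\log\log d}. \]
\end{lem}

The next lemma is proved by repeatedly deleting vertices of large degree. Nie and Verstra\"ete~\cite[Lemma 8]{NV} use such deletions to obtain a nearly regular induced subhypergraph on $N^{1-o(1)}$ of the $N$ vertices. Here we can afford to lose only $o(N)$ vertices. We therefore stop as soon as moderately many vertices have nearly maximum degree, and the required number of such vertices depends on the current maximum degree.

\begin{lem}\label{sparse}
Let $G$ be triangle-sparse, let $0<\eta<1/10$, and let $N$ be large enough. For every $N$-vertex $G$-free graph $F$, there exist sets $A\subseteq U\subseteq V(F)$ and a number $\Delta=\lambda\sqrt N$, where $(\log N)^{1/3}\le\lambda\le\sqrt N$, such that:
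\begin{enumerate}
\item $|U|\ge(1-\eta)N$, and $F[U]$ has maximum degree at most $\Delta$;
\item $|A|\ge(1-\eta)\Delta$, and $F[A]$ has maximum degree at most $\sqrt\lambda$;
\item every vertex of $U$ lies in at most $N^{7/4}$ triangles of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the constant in the definition of triangle-sparse, and let $L=(\log N)^{1/3}$. A subgraph with at most $CN^{3/2}$ edges contains at most $CN^{5/2}$ triangles, so $F$ has $O(N^{5/2})$ triangles in all. We begin by deleting the $O(N^{3/4})$ vertices which lie in more than $N^{7/4}$ triangles. This ensures the third property.

Now repeat the following step. Write the maximum degree of the current graph as $\mu\sqrt N$, and call a vertex {\em high} if its degree in the current graph is at least $(1-\eta/2)\mu\sqrt N$. Stop if $\mu\le L$, or if there are at least $N\mu^{-1/4}$ high vertices. Otherwise delete all high vertices.

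Each deletion multiplies $\mu$ by a factor less than $1-\eta/2$, and deletions take place only while $\mu>L$. The total number of vertices deleted in these steps is therefore at most
\[ NL^{-1/4}\sum_{j\ge0}(1-\eta/2)^{j/4}=o(N). \]
Let $U$ be the set of remaining vertices, so that $|U|\ge(1-\eta)N$, and let $\mu$ take its final value. There are two cases.

\medskip

{\bf Case 1.} $\mu\le L$. Put $\lambda=L$. The graph $F$ contains no complete graph on $v(G)$ vertices. By Lemma~\ref{shearer} with $d=\Delta$, the graph $F[U]$ has an independent set $A$ with
\[ |A|=\Omega\left(\frac{\sqrt N\log N}{L\log\log N}\right). \]
This exceeds $L\sqrt N=\Delta$ for large $N$.

\medskip

{\bf Case 2.} $\mu>L$. Put $\lambda=\mu$, so that $F[U]$ has at least $N\lambda^{-1/4}$ high vertices. Since $F[U]$ is $G$-free, it has a subgraph $F_0$ with at most $CN^{3/2}$ edges which contains all but at most $C(N\Delta/2+N^{3/2})\le CN\Delta$ of its triangles. Call a triangle of $F[U]$ {\em exceptional} if it is not contained in $F_0$.

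On average, a high vertex has degree at most $2C\Delta\lambda^{-3/4}$ in $F_0$, and lies in at most $3C\Delta\lambda^{1/4}$ exceptional triangles. By Markov's inequality, some high vertex $v$ has degree at most $6C\Delta\lambda^{-3/4}$ in $F_0$ and lies in at most $9C\Delta\lambda^{1/4}$ exceptional triangles.

Let $B$ be the set of $u\in U$ such that $uv$ is an edge of $F$ but not of $F_0$. Every edge of $F[B]$ forms an exceptional triangle with $v$, so $e(F[B])\le 9C\Delta\lambda^{1/4}$. Hence at most $18C\Delta\lambda^{-1/4}$ vertices have degree more than $\sqrt\lambda$ in $F[B]$. Let $A$ consist of the other vertices of $B$. Since $\lambda>L$, for large $N$ we have
\[ |A|\ge\left(1-\frac{\eta}{2}-6C\lambda^{-3/4}-18C\lambda^{-1/4}\right)\Delta\ge(1-\eta)\Delta. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:ts}}\label{section:ts}

We will need the following inequality.

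\begin{lem}\label{ineq}
Let $\delta\ge2$ be an integer, let $0<z\le\frac{\delta+1}{2\delta+1}$ and $0<\tau\le z/\delta$, and put $\rho=\frac{1-\tau}{\delta-z+\tau}$. Then
\[ \min\{z,\ \delta-1-z+2\tau\}\cdot(1-\rho)^{\delta-1}\ge\tau. \]
\end{lem}

\begin{proof}
For $\delta\ge3$ the minimum equals $z$, so it is enough to show $(1-\rho)^{\delta-1}\ge1/\delta$. We have $\rho\le1/(\delta-z)$. If $\delta=3$, then $z\le4/7$ and $(1-\rho)^2\ge(10/17)^2>1/3$. If $\delta\ge4$, then
\[ (1-\rho)^{\delta-1}\ge\left(1-\frac1{\delta-1}\right)^{\delta-1}\ge\frac8{27}>\frac1\delta. \]
For $\delta=2$, let $u=1-z\ge2/5$, so that $1-\rho=(u+2\tau)/(1+u+\tau)$. The two required inequalities follow from
\begin{align*}
z(u+2\tau)-\tau(1+u+\tau)&=(z-2\tau)u+\tau(z-\tau)\ge0,\\
(u+2\tau)^2-\tau(1+u+\tau)&=u^2+(3u-1)\tau+3\tau^2\ge0. \qedhere
\end{align*}
\end{proof}

The main work lies in the next lemma. Its outline follows the proofs for triangles by Sidorenko~\cite{Si} and by Goddard and Kleitman~\cite{GK}. One deletes a vertex of minimum degree, one contracts an edge between two such vertices, and finally one places some of these vertices outside a large blue clique. In our setting the set $A$ of Lemma~\ref{sparse} replaces the blue clique, and we carry out the last step with a random embedding and K\"onig's theorem.

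\begin{lem}\label{embed}
Let $G$ be triangle-sparse, let $0<\eps<1$, and let $N$ be large enough. If $F$ is an $N$-vertex $G$-free graph, then there is a blue copy of every graph $H$ with
\begin{equation}\label{size}
\max\{v(H),e(H)\}\le(1-\eps)N/2.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\eps^2/100$, and take $A$, $U$, $\Delta$ and $\lambda$ from Lemma~\ref{sparse}. By shrinking $A$, we may assume $(1-\eta)\Delta\le|A|\le\Delta$. Suppose that some graph satisfying (\ref{size}) has no blue copy in $U$, and let $H$ be such a graph with the fewest vertices. Write $n=v(H)$, and let $\delta$ be the minimum degree of $H$. By (\ref{size}),
\begin{equation}\label{degsum}
\delta n\le 2e(H)\le(1-\eps)N.
\end{equation}

{\bf Step 1: bounding $\Delta$ and $\delta$.} We have $\sqrt\lambda\cdot\sqrt{2e(H)}\le\Delta/\sqrt\lambda\le\eta\Delta$. Since there is no blue copy of $H$ in $A$, Lemma~\ref{greedy} gives $n>(1-2\eta)\Delta$, and so
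\begin{equation}\label{upper}
\Delta<(1+3\eta)n.
\end{equation}
Let $v$ be a vertex of degree $\delta$. By minimality, there is a blue copy of $H-v$ in $U$. Every unused vertex of $U$ forms a red pair with the image of some neighbor of $v$. Therefore
\begin{equation}\label{cover}
(1-\eta)N\le|U|\le n+\delta\Delta.
\end{equation}
If $\delta\le1$, then (\ref{size}) and (\ref{upper}) show that the right side is at most $(1+3\eta/2)(1-\eps)N<(1-\eta)N$. So $\delta\ge2$. Moreover, (\ref{degsum}), (\ref{upper}) and (\ref{cover}) give $n\ge(\eps-4\eta)N$. Using (\ref{degsum}) once more, we obtain
\begin{equation}\label{dense}
n\ge\eps N/2\qquad\text{and}\qquad 2\le\delta\le2/\eps.
\end{equation}

{\bf Step 2: the vertices of degree $\delta$ form an independent set.} Suppose that $u_1$ and $u_2$ are adjacent and both have degree $\delta$. Contract the edge $u_1u_2$ and remove repeated edges. By minimality, the resulting graph has a blue copy in $U$. Let $w$ be the image of the contracted vertex. For $i\in\{1,2\}$, let $W_i$ be the set of images of the $\delta-1$ neighbors of $u_i$ other than $u_{3-i}$, and let $X_i$ be the set of unused vertices of $U$ which form a blue pair with every vertex of $W_i$. By (\ref{degsum}) and (\ref{upper}),
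\[ |X_i|\ge|U|-n-(\delta-1)\Delta\ge(1-\eta)N-(1+3\eta)\delta n\ge\eps N/2. \]
If $wx$ is blue for some $x\in X_i$, then mapping $u_i$ to $x$ and $u_{3-i}$ to $w$ gives a blue copy of $H$. If $x_1x_2$ is blue for some distinct $x_1\in X_1$ and $x_2\in X_2$, then mapping each $u_i$ to $x_i$ gives a blue copy of $H$. So all these pairs are red. But then $w$ lies in at least $|X_1|(|X_2|-1)/2>N^{7/4}$ triangles of $F$, contrary to Lemma~\ref{sparse}.

\medskip

{\bf Step 3: choosing parameters.} Let $S$ be the set of vertices of degree $\delta$ in $H$, let $k=|S|$, and define $z$ by $2e(H)=(\delta+1-z)n$. Summing degrees gives $2e(H)\ge(\delta+1)n-k$, and Step 2 gives $e(H)\ge\delta k$. Hence
\[ k\ge zn\qquad\text{and}\qquad z\le\frac{\delta+1}{2\delta+1}. \]
By (\ref{degsum}),
\begin{equation}\label{room}
|U|\ge(\delta+1-z)n+(\eps-\eta)N.
\end{equation}
Together with (\ref{cover}) and (\ref{dense}), this yields $\Delta\ge(1-z/\delta)n+\eps^2N/4$. Define $\tau$ by
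\[ \Delta=(1-\tau)n+6\eta N. \]
The preceding bound gives $\tau\le z/\delta$, and (\ref{upper}) gives $\tau>0$. In particular $z>0$ and $\tau\le3/10$, and Lemma~\ref{ineq} applies. Since $\Delta\le N$, we also have
\begin{equation}\label{Asize}
|A|\ge(1-\tau)n+5\eta N\ge n-k.
\end{equation}
Our aim is to place nearly $\tau n$ vertices of $S$ outside $A$, and the rest of $H$ inside $A$.

Let $Y=U\setminus A$, and let $\rho$ be as in Lemma~\ref{ineq}. By (\ref{room}) and $|A|\le\Delta$,
\[ |Y|\ge(\delta-z+\tau)n+\eps N/2. \]
As $1>\rho\ge 7/(10\delta)\ge\eps/3$, it follows that $\rho|Y|\ge(1-\tau)n+\eps^2N/6\ge\Delta$. So for each $x\in A$ we may fix a set $B_x\subseteq Y$ of exactly $b=\lceil(1-\rho)|Y|\rceil$ vertices which form blue pairs with $x$. Note that
\[ b\ge(1-\rho)(\delta-z+\tau)n=(\delta-1-z+2\tau)n. \]

{\bf Step 4: a random embedding.} Let $\phi:V(H)\setminus S\rightarrow A$ be a uniformly random injection, which exists by (\ref{Asize}). Form a bipartite graph $\Gamma$ with parts $S$ and $Y$, where $v\in S$ is joined to $y\in Y$ if $y\in B_{\phi(u)}$ for each of the $\delta$ neighbors $u$ of $v$. All these neighbors lie outside $S$, by Step 2.

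For $y\in Y$, let $p_y$ be the proportion of $x\in A$ with $y\in B_x$. The average of $p_y$ over $Y$ is $b/|Y|\ge1-\rho$. Since $\delta$ independent uniform samples from $A$ are distinct with probability at least $1-\delta^2/|A|$, the pair $vy$ is an edge of $\Gamma$ with probability at least $p_y^\delta-\delta^2/|A|$. We have $|A|=\Omega(N)$ and $\delta=O(1)$, so convexity gives
\[ \E[e(\Gamma)]\ge k\left(|Y|\left(\frac b{|Y|}\right)^{\delta}-O(1)\right)\ge k\left(b(1-\rho)^{\delta-1}-O(1)\right). \]
The maximum degree of $\Gamma$ is at most $\max\{b,k\}$. By K\"onig's theorem, the size $\nu$ of a largest matching in $\Gamma$ is at least $e(\Gamma)/\max\{b,k\}$. Using the lower bounds on $b$ and $k$ from Step 3, and then Lemma~\ref{ineq}, we get
\[ \E[\nu]\ge\min\{b,k\}(1-\rho)^{\delta-1}-O(1)\ge\tau n-O(1). \]

Call a vertex of $H$ {\em big} if its degree exceeds $N^{2/3}$. There are at most $N^{1/3}$ big vertices, and none of them is in $S$. Let $Z$ be the number of edges of $H-S$ which $\phi$ maps to red pairs, and let $Z'$ be the number of these edges whose ends are both big. As $F[A]$ has maximum degree at most $\sqrt\lambda\le N^{1/4}$, a given edge is mapped to a red pair with probability $O(N^{-3/4})$. So $\E[Z]=O(N^{1/4})$ and $\E[Z']=O(N^{-1/12})$, and
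\[ \E\left[\nu-N^{2/3}Z-NZ'\right]\ge\tau n-O(N^{11/12})\ge\tau n-\eta N. \]
Fix $\phi$ such that $\nu-N^{2/3}Z-NZ'\ge\tau n-\eta N$. Since $\nu\le n\le N/2$, this forces $Z'=0$.

\medskip

{\bf Step 5: completing the embedding.} From each edge counted by $Z$, choose an end which is not big, and let $T$ be the set of chosen vertices. Take a matching of size $\nu$ in $\Gamma$, and let $I$ be the set of matched vertices of $S$ which have no neighbor in $T$. Then
\[ |I|\ge\nu-N^{2/3}Z\ge\tau n-\eta N. \]
Map $V(H)\setminus(S\cup T)$ into $A$ by $\phi$, and map each vertex of $I$ to its partner in $Y$. Every edge of $H$ between these vertices is mapped to a blue pair.

It remains to embed $T\cup(S\setminus I)$. These vertices are not big and have no neighbors in $I$. We embed them into $A$ one at a time. At each stage, at most $n-|I|\le(1-\tau)n+\eta N$ vertices of $A$ are used. At most $N^{2/3}\cdot N^{1/4}$ vertices of $A$ form a red pair with the image of a neighbor of the current vertex. By (\ref{Asize}), a suitable vertex of $A$ is always available. We obtain a blue copy of $H$ in $U$, and this contradiction proves the lemma.
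\end{proof}

We can now finish the proof of Theorem~\ref{thm:ts}.

\begin{proof}[Proof of Theorem~\ref{thm:ts}]
In view of (\ref{lower}), only the upper bound needs proof. Fix $0<\gamma\le1$, let $m$ be large enough, and let $F$ be a $G$-free graph on at least $(2+\gamma)m$ vertices. Let $H$ have $m$ edges and no isolated vertices. Denote its components by $H_1,\dots,H_s$, and write $m_i=e(H_i)$. Then $v(H_i)\le m_i+1\le2m_i$.

We find disjoint blue copies of $H_1,\dots,H_s$ in turn. When $H_1,\dots,H_{i-1}$ have been embedded, the number $N$ of unused vertices is at least $2m_i+\gamma m$. In particular $N$ is large, and
\[ \frac{\max\{v(H_i),e(H_i)\}}{N}\le\frac{m_i+1}{2m_i+\gamma m}\le\frac1{2+\gamma}+\frac1{\gamma m}\le\frac{1-\gamma/4}{2}. \]
Lemma~\ref{embed} with $\eps=\gamma/4$ gives a blue copy of $H_i$ on the unused vertices. Hence $R(G,m)\le\lceil(2+\gamma)m\rceil$ for all large $m$.
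\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item Three special cases of Question~\ref{mainq} are singled out in~\cite{EFRS}: the graph $K_{3,3}$, the three-dimensional cube, and $K_4$ with one edge subdivided once. Our results do not decide any of them. We also do not know whether all the Ramsey size-linear graphs found in~\cite{BSS} and~\cite{BGS} are triangle-sparse.
\item Taking $H$ to be a tree shows $R(G,m)>(\chi(G)-1)m$, so the formula $R(G,m)=(2+o(1))m$ requires $G$ to be $3$-colorable. It would be interesting to know whether the formula holds for every $3$-colorable Ramsey size-linear graph.
\item Our proof discards $o(N)$ vertices in Lemma~\ref{sparse}, and Steps 1 and 2 of Lemma~\ref{embed} use a linear amount of spare room. Conjecture~\ref{conj} will probably require a stability argument, at least when $H$ is close to a tree and $F$ is close to a balanced complete bipartite graph.
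\end{itemize}

\end{document}
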